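\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\title[The 1-D Euler equations in physical vacuum]
{A short proof of well-posedness for the 1-D compressible Euler equations
in physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L80, 35Q31, 35R35, 76N10}
\keywords{compressible Euler equations, free boundary, physical vacuum,
Galerkin method}

\begin{document}

\begin{abstract}
Coutand and Shkoller proved that the 1-D compressible Euler equations with a
physical vacuum boundary have unique short-time solutions with Sobolev
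regularity up to the moving boundary. We give an elementary proof. Once the
particles are relabeled so that the degenerate weight is a quadratic
polynomial, the Galerkin approximation by polynomials satisfies the same
higher-order energy identities as the equation itself, and one product
inequality closes the estimate. The construction works for every adiabatic
exponent, and uniqueness requires no extra smoothness. We also determine
exactly the regularity of the initial density that the theorem presupposes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{The Euler equations with a physical vacuum boundary}
We consider a one-dimensional gas surrounded by vacuum. At time $t$ it fills an
interval $I(t)$, whose endpoints move with the gas. Its density $\rho$ and
velocity $u$ satisfy
\begin{subequations}\label{euler}
\begin{alignat}{2}
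\rho(u_t+uu_x)+(\rho^\gamma)_x&=0 &\quad&\text{in } I(t),\\
\rho_t+(\rho u)_x&=0 &&\text{in } I(t),\\
\rho&=0 &&\text{on } \partial I(t),\\
(\rho,u)|_{t=0}&=(\rho_0,u_0) &&\text{in } I(0)=I:=(0,1),
\end{alignat}
\end{subequations}
where $\gamma>1$. Throughout,
\[
\sigma(x)=x(1-x),\qquad \alpha=\frac1{\gamma-1}.
\]
The \emph{physical vacuum} condition \cite{Liu} says that the square of the
sound speed is comparable to the distance from the boundary:
\begin{equation}\label{pv}
C^{-1}\sigma\le\rho_0^{\gamma-1}\le C\sigma\quad\text{in } I.
\end{equation}

\subsection{Lagrangian variables}
Let $\eta(x,t)$ be the position of the particle that starts at $x$, and let
$v=\eta_t$. The density at that particle is $\rho_0/\eta_x$, and \eqref{euler}
becomes
\begin{equation}\label{lag}
\rho_0v_t+(\rho_0^\gamma\eta_x^{-\gamma})_x=0\quad\text{in } I\times(0,T),
\qquad (\eta,v)|_{t=0}=(x,u_0).
\end{equation}
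By a \emph{solution} we mean a distributional solution for which $v$ is
Lipschitz on $\bar I\times[0,T]$ and $\eta_x$ has a positive lower bound.

\subsection{The higher-order energy function for $\gamma=2$}
Primes denote space derivatives. For $\gamma=2$ the equation reads
\begin{equation}\label{lag2}
v_t=-(\rho_0q'+2\rho_0'q),\qquad q=(\eta')^{-2},
\end{equation}
and the energy function of Coutand and Shkoller \cite{CS} is
\begin{equation}\label{E}
\begin{split}
E(t)={}&\sum_{s=0}^4\|\partial_t^sv\|_{H^{2-s/2}(I)}^2
+\sum_{s=0}^2\|\rho_0\partial_t^{2s}v\|_{H^{3-s}(I)}^2\\
&+\|\sqrt{\rho_0}\,\partial_tv''\|_{L^2(I)}^2
+\|\sqrt{\rho_0}\,\partial_t^3v'\|_{L^2(I)}^2 .
\end{split}
\end{equation}
The values $v_k$, $q_k$ of $\partial_t^kv$, $\partial_t^kq$ at $t=0$, and with
them $E(0)$, are computed from the data by differentiating \eqref{lag2}. Thus
$v_0=u_0$, $q_0=1$, and
\begin{equation}\label{rec}
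v_{k+1}=-(\rho_0q_k'+2\rho_0'q_k),\qquad
q_{k+1}=-2v_k'+\sum c_{k_1\dots k_r}v_{k_1}'\cdots v_{k_r}',
\end{equation}
where the sum has constant coefficients and runs over $r\ge2$ and
$\sum_l(k_l+1)=k+1$. In particular $v_1=-2\rho_0'$. So the upper bound in
\eqref{pv} is automatic when $E(0)<\infty$ and $\rho_0$ vanishes on
$\partial I$.

\subsection{The main result}
The density $\rho_0$ is a coefficient in \eqref{lag2}. The regularity it must
have is
\begin{equation}\label{D}
\rho_0\in H^3(I),\qquad \sigma^{5/2}\rho_0^{(5)}\in L^2(I),
\end{equation}
which holds, for example, if $\rho_0\in H^5(I)$.

\begin{theorem}[Existence and uniqueness for $\gamma=2$]\label{main}
Let $\gamma=2$, let $\rho_0$ satisfy \eqref{pv} and \eqref{D}, and let
$E(0)<\infty$. For some $T>0$, problem \eqref{lag} has exactly one solution on
$[0,T]$. Its energy $E$ is continuous, and
\[
\sup_{t\in[0,T]}E(t)\le 2E(0).
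\]
\end{theorem}

This is Theorem 1.1 of \cite{CS}. There the bound is $2P(E(0))$ for an
unspecified polynomial $P$, and uniqueness is asserted only for smoother data.

Condition \eqref{D} is not written in the statement in \cite{CS}. In that paper
$\rho_0$ is smooth during the construction, and the initial value of
$\int\rho_0|\partial_t^5v|^2$, which $E(0)$ does not control, is absorbed into
the constant $P(E(0))$. Making \eqref{D} explicit loses nothing: by the next
proposition, Theorem~\ref{main} covers all data for which the conclusion of
\cite[Theorem 1.1]{CS} is true.

\begin{proposition}\label{nec}
Let $\gamma=2$, and assume \eqref{pv} and $E(0)<\infty$. If \eqref{lag} has a
solution with $E$ bounded on some interval $[0,T]$, $T>0$, then \eqref{D}
holds.
\end{proposition}

\begin{remark}
Condition \eqref{D} cannot be omitted. Take $u_0=0$ and
$\rho_0=\sigma\cdot(1+(x-\frac12)_+^4)$. Then $v_0=v_2=v_4=0$,
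$v_1\in W^{3,\infty}$ and $v_3\in W^{1,\infty}$, so $E(0)<\infty$. But
\eqref{D} fails, so no solution has bounded energy.
\end{remark}

\begin{remark}
The construction is the same for all $\gamma>1$, and we carry it out in that
generality. The result is Theorem~\ref{general}.
\end{remark}

\subsection{Earlier work and the method of proof}
The first existence theorems under \eqref{pv} are those of Jang and Masmoudi
\cite{JM1} and of Coutand and Shkoller \cite{CS}. The former uses norms that
depend on the solution, an iteration, and a duality argument for the linear
problems. The latter adds a degenerate viscosity, solves the viscous problem by
a fixed-point theorem and a higher-order Hardy inequality, and removes the
viscosity by time-differentiated energy estimates and a chain of elliptic
estimates. The three-dimensional problem was solved in \cite{CS3,JM2}, and
uniqueness of classical solutions was studied in \cite{LXZ}.

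Ifrim and Tataru \cite{IT} proved Hadamard well-posedness in Eulerian variables
in all dimensions, constructing solutions by time discretization with a
regularization at each step. Theorem~\ref{general} is a Lagrangian counterpart
of their existence theorem in one dimension, for integer exponents, and has the
same regularity threshold. They also noted that \cite{CS} does not describe its
space of data directly.

Our proof has three steps.
\begin{enumerate}
\item Relabel the particles so that the weight $\rho_0^{\gamma-1}$ is replaced
by $\sigma$ (Section~\ref{sec:relabel}).
\item Project the equation onto the polynomials of degree at most $n$. This
gives an ordinary differential equation. Since $\sigma$ is quadratic, the
projection drops out of the energy identity of every order
(Lemma~\ref{orth}).
\item Write the energy in terms of the velocity and a rescaled pressure. The
momentum equation is then linear, and there is a single commutator to estimate
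(Lemma~\ref{apriori}).
\end{enumerate}
No viscosity, linear existence theory, iteration or elliptic estimate is
needed. Section~\ref{sec:main} converts the result into the norms \eqref{E}.
Section~\ref{sec:nec} proves Proposition~\ref{nec} and is not used in the proof
of Theorem~\ref{main}.

Most of the ingredients are known. The weighted spaces, and the idea of raising
the power of the weight by one with each derivative, come from \cite{JM2}.
Labeling the particles by a Barenblatt profile is the device of Luo and Zeng
\cite{LZ}. The same labels and spaces appear in the recent work of L.~Liu
\cite{LLiu} on viscous flows and their inviscid limit, where local existence
goes through a regularized problem. Lemma~\ref{orth} is the classical
computation behind Rodrigues' formula for Jacobi polynomials \cite{Sz}. The
averaging step in Lemma~\ref{psi} plays the part of the Hardy-type inequality
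of \cite{CS}. Continuity in time is obtained as for symmetric hyperbolic
systems \cite{Ma}. What we add is the use of the polynomial scheme to turn the
energy estimate directly into an existence proof, and the exact description of
the admissible data.

\section{Notation and weighted spaces}\label{sec:spaces}

\subsection{The spaces}
Fix an integer
\[
N>\alpha+3 .
\]
For Theorem~\ref{main}, $\alpha=1$ and $N=5$. Write
$[f]_b^2=\int_I\sigma^bf^2$. For $\beta>0$ and an integer $k\ge0$, let
$X^k_\beta$ be the Hilbert space of $f\in H^k_{\rm loc}(I)$ with
\[
\|f\|_{X^k_\beta}^2=\sum_{j=0}^k[f^{(j)}]_{\beta+j}^2<\infty .
\]
We abbreviate $X^k=X^k_\alpha$ and $Y^k=X^k_{\alpha+1}$. Differentiation maps
$X^{k+1}$ to $Y^k$.

\subsection{Embeddings}
For $b>-1$ and $f\in H^1_{\rm loc}(I)$ we have Hardy's inequality
\begin{equation}\label{hardy}
[f]_b^2+\sup_I\sigma^{b+1}f^2\le C\big(f(\tfrac12)^2+[f']_{b+2}^2\big).
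\end{equation}
Indeed, for $0<\epsilon<\frac12$,
\[
\epsilon^{b+1}f(\epsilon)^2+(b+1)\int_\epsilon^{1/2}x^bf^2
=2^{-b-1}f(\tfrac12)^2-2\int_\epsilon^{1/2}x^{b+1}ff' .
\]
Apply Young's inequality to the last term, and argue symmetrically on
$(\frac12,1)$.

By \eqref{hardy}, $f\in X^k_\beta$ as soon as $[f^{(k)}]_{\beta+k}<\infty$, and
$[f^{(k)}]_{\beta+k}+\sum_{j<k}|f^{(j)}(\frac12)|$ is an equivalent norm. Hence
polynomials are dense in $X^k_\beta$: approximate $f^{(k)}$ and integrate $k$
times.

\begin{lemma}\label{emb}
For $f\in X^k_\beta$,
\begin{alignat}{2}
[f^{(j)}]_b&\le C\|f\|_{X^k_\beta}
&\quad&\text{if } j\le k,\ \ b>-1,\ \ b\ge\beta+2j-k,\label{L2}\\
\sup_I\sigma^{e/2}|f^{(j)}|&\le C\|f\|_{X^k_\beta}
&&\text{if } j<k,\ \ e\ge0,\ \ e>\beta+2j-k+1.\label{Linf}
\end{alignat}
If $k>\beta+1$, bounded subsets of $X^k_\beta$ are equicontinuous on $\bar I$.
\end{lemma}

\begin{proof}
Inequality \eqref{L2} is clear for $j=k$, and follows from \eqref{hardy} by
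downward induction on $j$. For $e>0$, \eqref{Linf} follows from \eqref{hardy}
with $b=e-1$ and from \eqref{L2} for $f^{(j+1)}$. For $e=0$, \eqref{L2} bounds
$[f^{(j+1)}]_b$ for some $b<1$, and
\[
|f^{(j)}(x)-f^{(j)}(y)|\le[f^{(j+1)}]_b\,\Big|\int_x^y\sigma^{-b}\Big|^{1/2}.
\]
This gives both \eqref{Linf} and the equicontinuity.
\end{proof}

In particular,
\begin{equation}\label{incl}
Y^{k+1}\subset X^k\subset Y^k,\qquad Y^{N-1}\subset C(\bar I).
\end{equation}

\subsection{A product inequality}

\begin{lemma}\label{prod}
Let $\beta\ge\alpha+1$, $i\le k$, $j\le l$ and $(k-i)+(l-j)>\alpha+2$. Then
\[
[f^{(i)}g^{(j)}]_{\beta+i+j}\le C\|f\|_{Y^k}\|g\|_{X^l_\beta}.
\]
\end{lemma}

\begin{proof}
If $j=l$, apply \eqref{Linf} to $f^{(i)}$ with $e=i$. If $j<l$, put
$r=\min(k-i,\alpha+\frac32)$, so that $r+l-j>\alpha+2$. Apply \eqref{L2} to
$f^{(i)}$ with $b=\alpha+1+i-r$, and \eqref{Linf} to $g^{(j)}$ with
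$e=\beta-\alpha-1+j+r$. These exponents add up to $\beta+i+j$.
\end{proof}

\begin{corollary}\label{alg}
{\rm(a)} Multiplication is continuous from $Y^k\times X^l_\beta$ to $X^m_\beta$
if $\beta\ge\alpha+1$, $m\le\min(k,l)$ and $k+l-m>\alpha+2$.

{\rm(b)} Let $F$ be smooth on a compact interval $K$. Then $f\mapsto F(f)$ is
continuous from $\{f\in Y^N:f(I)\subset K\}$ to $Y^N$, and bounded on bounded
sets.
\end{corollary}

\begin{proof}
Part (a) follows from Leibniz' rule. We prove (b) with target $Y^m$, for all
$F$, by induction on $m\le N$. The case $m=0$ is clear. For $m\ge1$,
\[
F(f)^{(m)}=\sum_{j=1}^m\binom{m-1}{j-1}F'(f)^{(m-j)}f^{(j)} .
\]
Lemma~\ref{prod} applies to each term, with $F'(f)\in Y^{m-1}$ and $f\in Y^N$,
because $(j-1)+(N-j)>\alpha+2$.
\end{proof}

\section{Reduction to a quadratic weight}\label{sec:relabel}

In Sections \ref{sec:relabel}--\ref{sec:general}, $\gamma>1$ is arbitrary and
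the data satisfy \eqref{pv} and
\begin{equation}\label{data}
u_0\in X^N,\qquad (\rho_0^{\gamma-1})'\in X^{N-1}.
\end{equation}
We give the particle $x$ the new label $y=\psi(x)$ defined by
\[
\int_0^x\rho_0=c\int_0^{\psi(x)}\sigma^\alpha,
\qquad c=\int_I\rho_0\Big/\int_I\sigma^\alpha .
\]

\begin{lemma}\label{psi}
The map $\psi$ is a $C^1$ diffeomorphism of $\bar I$, and $\psi'\in Y^N$. For
$k\le N$ and $\beta\ge\alpha$, the map $f\mapsto f\circ\psi$ is an isomorphism
of $X^k_\beta$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first assertion on $(0,\frac23)$. There
$\sigma$ is comparable to $x$, and Section~\ref{sec:spaces} holds with the same
proofs. For $\theta\ge0$, the average
\[
M_\theta f(x)=\int_0^1s^\theta f(sx)\,ds
\]
maps $X^{N-1}$ to $Y^N$. To see this, let $g=M_\theta f$ and $m=N-1$.
Minkowski's inequality gives
\[
[g^{(m)}]_{\alpha+m}\le C[f^{(m)}]_{\alpha+m}
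\int_0^1s^{\theta+(m-\alpha-1)/2}\,ds<\infty .
\]
Differentiating $xg'=f-(\theta+1)g$ gives
$xg^{(N)}=f^{(m)}-(\theta+N)g^{(m)}$. So $[g^{(N)}]_{\alpha+1+N}$ is finite, as
claimed.

Now $\rho_0^{\gamma-1}=xh$ with $h=M_0((\rho_0^{\gamma-1})')$, and
$\int_0^x\rho_0=x^{\alpha+1}\mu$ with $\mu=M_\alpha(h^\alpha)$. Both $h$ and
$\mu$ have positive lower bounds by \eqref{pv}, and both lie in $Y^N$ by the
claim, \eqref{incl} and Corollary~\ref{alg}. Therefore
\[
z:=\Big(\int_0^x\rho_0\Big)^{\frac1{\alpha+1}}=x\mu^{\frac1{\alpha+1}}
\quad\text{and}\quad
z'=\frac{h^\alpha\mu^{-\frac\alpha{\alpha+1}}}{\alpha+1}
\]
lie in $Y^N$, and $z'$ has a positive lower bound. The same formulas show that
$Z(y)=(c\int_0^y\sigma^\alpha)^{1/(\alpha+1)}$ is smooth on $[0,1)$ with
$Z'>0$. Since $\psi=Z^{-1}\circ z$, Corollary~\ref{alg} gives the first
assertion.

The second assertion holds for $k=0$ because $\sigma\circ\psi$ is comparable to
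$\sigma$. It passes from $k$ to $k+1$ because
\[
\|f\|^2_{X^{k+1}_\beta}=[f]_\beta^2+\|f'\|^2_{X^k_{\beta+1}},\qquad
(f\circ\psi)'=\psi'\cdot(f'\circ\psi),
\]
and multiplication by $\psi'$ or $1/\psi'$ is bounded on $X^k_{\beta+1}$ by
Corollary~\ref{alg}.
\end{proof}

Put $\xi(y,t)=\eta(\psi^{-1}(y),t)$ and $V=\xi_t$. Since
$\rho_0\,dx=c\,\sigma^\alpha dy$ and $\alpha\gamma=\alpha+1$, problem
\eqref{lag} is equivalent to
\begin{equation}\label{model}
V_t+Ap=0,\qquad (\xi,V)|_{t=0}=(\xi_0,V_0),
\end{equation}
where
\[
p=c^{\gamma-1}(\xi')^{-\gamma},\qquad
Ap=\sigma^{-\alpha}(\sigma^{\alpha+1}p)'=\sigma p'+(\alpha+1)\sigma'p .
\]
Here $\xi_0=\psi^{-1}$, so $\xi_0'=(1/\psi')\circ\psi^{-1}$, and
$V_0=u_0\circ\psi^{-1}$. By Lemma~\ref{psi},
\begin{equation}\label{mdata}
\xi_0'\in Y^N,\qquad \min_{\bar I}\xi_0'>0,\qquad V_0\in X^N .
\end{equation}
We shall solve \eqref{model} for all data satisfying \eqref{mdata}.

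The energy estimate rests on two identities. The definition of $p$ gives
\begin{equation}\label{pt}
p_t=-aV',\qquad a=\gamma c^{\gamma-1}(\xi')^{-\gamma-1}.
\end{equation}
Since $\sigma''=-2$, Leibniz' rule gives
\begin{equation}\label{ladder}
(Ap)^{(k)}=\sigma^{-\alpha-k}\big(\sigma^{\alpha+k+1}p^{(k)}\big)'
-k(k+2\alpha+1)\,p^{(k-1)} .
\end{equation}
By \eqref{ladder} and \eqref{incl}, $A$ is bounded from $Y^{k+1}$ to $X^k$.

\section{A polynomial approximation of the Euler equations}\label{sec:gal}

\subsection{The approximate problem}
Let $\cP_n$ be the space of polynomials in $y$ of degree at most $n$. We seek
$\xi_n(\cdot,t)\in\cP_n$ such that
\begin{equation}\label{gal}
\int_I\sigma^\alpha(\partial_tV_n+Ap_n)\,\chi=0
\qquad\text{for all }\chi\in\cP_n,
\end{equation}
where $V_n$, $p_n$, $a_n$ are formed from $\xi_n$ as above. We choose initial
values in $\cP_n$ with $\xi_n(0)\to\xi_0$ in $X^{N+1}$ and $V_n(0)\to V_0$ in
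$X^N$. On the open set where $\min_{\bar I}\xi_n'>0$, \eqref{gal} is a smooth
second-order ordinary differential equation. So it has a local solution for
large $n$, and this solution satisfies \eqref{pt} exactly.

\begin{lemma}\label{orth}
Let $r\in C^\infty(\bar I)$ satisfy $\int_I\sigma^\alpha r\chi=0$ for all
$\chi\in\cP_n$. Then
\[
\int_I\sigma^{\alpha+k}r^{(k)}V^{(k)}=0
\qquad\text{for all $V\in\cP_n$ and $k\ge0$}.
\]
\end{lemma}

\begin{proof}
For a polynomial $Q$ we have
$(\sigma^{b+1}Q)'=\sigma^b(\sigma Q'+(b+1)\sigma'Q)$, and the last factor has
degree at most $\deg Q+1$. Hence
$(\sigma^{\alpha+k}V^{(k)})^{(k)}=\sigma^\alpha\chi$ with $\chi\in\cP_n$, and
the derivatives of $\sigma^{\alpha+k}V^{(k)}$ of order less than $k$ vanish on
$\partial I$. Integrate by parts $k$ times.
\end{proof}

\subsection{An energy estimate independent of $n$}
Define
\[
\cE=\sum_{k=0}^N\int_I\Big(\sigma^{\alpha+k}|V^{(k)}|^2
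+\sigma^{\alpha+k+1}a^{-1}|p^{(k)}|^2\Big).
\]
Let $\cE_n(t)$ be its value for $\xi_n$, and $\cE(0)$ its value for the data
$(\xi_0,V_0)$. By Corollary~\ref{alg}(b), $\cE_n(0)\to\cE(0)$. Fix $\lambda>0$
with $2\lambda<\xi_0'<1/(2\lambda)$ on $\bar I$.

\begin{lemma}\label{apriori}
There are $T,C>0$, depending only on $\gamma$, $N$, $c$, $\lambda$ and
$\cE(0)$, such that for all large $n$ the solution $\xi_n$ exists on $[0,T]$
and satisfies
\[
\lambda\le\xi_n'\le1/\lambda,\qquad \cE_n(t)\le\cE_n(0)+Ct .
\]
\end{lemma}

\begin{proof}
Consider the maximal time interval on which $\lambda\le\xi_n'\le1/\lambda$ and
$\cE_n\le\cE(0)+1$, and drop the index $n$ from $\xi$, $V$, $p$, $a$. On this
interval $V$ is bounded in $X^N$ and $p$ in $Y^N$. Since $a$ is a smooth
function of $p$, it is bounded in $Y^N$ too. By \eqref{incl}, $V'$ and
$(a^{-1})_t$ are bounded pointwise.

Let $k\le N$. Lemma~\ref{orth} with $r=V_t+Ap$, followed by \eqref{ladder},
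gives
\begin{align*}
\frac12\frac d{dt}\int_I\sigma^{\alpha+k}|V^{(k)}|^2
&=-\int_I\sigma^{\alpha+k}(Ap)^{(k)}V^{(k)}\\
&=\int_I\sigma^{\alpha+k+1}p^{(k)}V^{(k+1)}
+k(k+2\alpha+1)\int_I\sigma^{\alpha+k}p^{(k-1)}V^{(k)} .
\end{align*}
The last integral is bounded by $\|p\|_{Y^N}\|V\|_{X^N}$. Next, \eqref{pt}
gives
\begin{align*}
\frac12\frac d{dt}\int_I\sigma^{\alpha+k+1}a^{-1}|p^{(k)}|^2
={}&-\int_I\sigma^{\alpha+k+1}p^{(k)}V^{(k+1)}\\
&+\int_I\sigma^{\alpha+k+1}p^{(k)}
\Big(\tfrac12(a^{-1})_t\,p^{(k)}-a^{-1}R_k\Big),
\end{align*}
where $R_k=\sum_{i=1}^k\binom ki a^{(i)}(V')^{(k-i)}$. Since
$N+(N-1)-k>\alpha+2$, Lemma~\ref{prod} yields
\[
[R_k]_{\alpha+k+1}\le C\|a\|_{Y^N}\|V'\|_{Y^{N-1}}\le C .
\]
When the two identities are added, the terms containing $V^{(k+1)}$ cancel.
Thus $d\cE_n/dt\le C$, and also $|\partial_t\xi'|=|V'|\le C$. For large $n$,
neither bound defining the interval can therefore be reached before a time $T$
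independent of $n$. Until then $(\xi,V)$ stays in a compact subset of the
domain of the differential equation, so the solution continues.
\end{proof}

\section{Solutions for every $\gamma>1$}\label{sec:general}

\begin{theorem}[Existence and uniqueness for $\gamma>1$]\label{general}
Let $N>\alpha+3$ be an integer, and assume \eqref{pv} and \eqref{data}. For
some $T>0$, problem \eqref{lag} has exactly one solution on $[0,T]$, and
\begin{equation}\label{reg}
\partial_t^kv\in C([0,T];X^{N-k}),\qquad 0\le k\le N .
\end{equation}
\end{theorem}

By Lemma~\ref{psi}, it suffices to prove this for \eqref{model}, with $V$ in
place of $v$.

\subsection{The limit as $n\to\infty$}
By Lemma~\ref{apriori}, $(V_n,p_n)$ is bounded in $X^N\times Y^N$ on $[0,T]$,
and $\partial_tp_n=-a_nV_n'$ is bounded pointwise. By Lemma~\ref{emb} and the
Arzel\`a--Ascoli theorem, a subsequence of $p_n$ converges uniformly on
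$\bar I\times[0,T]$ to some $p$. Then $\xi_n'$ and $a_n$ converge uniformly as
well, and $p_n(t)\rightharpoonup p(t)$ in $Y^N$ for each $t$.

Integrate \eqref{gal} in time with a fixed polynomial $\chi$. Since polynomials
are dense, we find for each $t$ that
\[
V_n(t)\rightharpoonup V(t):=V_0-\int_0^tAp\,ds\quad\text{in } X^N .
\]
Hence $\xi_n(t)$ converges weakly to $\xi(t)=\xi_0+\int_0^tV\,ds$, and
$p=c^{\gamma-1}(\xi')^{-\gamma}$. By \eqref{incl}, $V'$ and $V_t$ are bounded.
So $\xi$ is a solution of \eqref{model}.

\subsection{Uniqueness}
Let $\xi$ and $\tilde\xi$ be solutions with the same data, and let
$z=\xi-\tilde\xi$. Then
\[
\sigma^\alpha z_{tt}=(\sigma^{\alpha+1}\bar az')',\qquad
\bar a=\gamma c^{\gamma-1}\int_0^1(\tilde\xi'+sz')^{-\gamma-1}\,ds ,
\]
and $\bar a$, $1/\bar a$, $\bar a_t$ are bounded. Multiply by the Lipschitz
function $z_t$ and integrate. There is no boundary term, because $\bar az'$ is
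bounded, so
\[
\frac d{dt}\int_I\big(\sigma^\alpha z_t^2+\sigma^{\alpha+1}\bar a\,|z'|^2\big)
=\int_I\sigma^{\alpha+1}\bar a_t\,|z'|^2 .
\]
Gronwall's inequality gives $z=0$.

\subsection{Continuity in time}
The pair $(V,p)$ is bounded in $X^N\times Y^N$ and continuous on
$\bar I\times[0,T]$. It is therefore weakly continuous in $X^N\times Y^N$.
Lemma~\ref{apriori} and weak lower semicontinuity give $\cE(t)\le\cE(0)+Ct$.

Give $X^N\times Y^N$ the Hilbert norm obtained from $\cE$ by freezing $a$ at
$t=0$. Since $a(t)\to a(0)$ uniformly,
$\limsup_{t\downarrow0}\|(V,p)(t)\|\le\|(V,p)(0)\|$. Together with weak
continuity, this gives strong continuity at $t=0$. For any $t_0\in[0,T]$, the
data $(\xi(t_0),\pm V(t_0))$ satisfy \eqref{mdata}, and by uniqueness the
solutions they generate are $\xi(t_0\pm t)$ for small $t$. Hence
$(V,p)\in C([0,T];X^N\times Y^N)$.

\subsection{Time derivatives}
Let $J=\xi'$. We show by induction on $k\le N$ that
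\[
\partial_t^kV\in C([0,T];X^{N-k}),\qquad
\partial_t^kJ^{s}\in C([0,T];Y^{N-k})\quad\text{for all real } s.
\]
For $k=0$ this follows from the previous step and Corollary~\ref{alg}(b). For
$k<N$,
\[
\partial_t^{k+1}V=-A\,\partial_t^kp,\qquad
\partial_t^{k+1}J^s=s\sum_{i=0}^k\binom ki\,
\partial_t^iJ^{s-1}\;\partial_t^{k-i}V' .
\]
The operator $A$ maps $Y^{N-k}$ to $X^{N-k-1}$. By Corollary~\ref{alg}(a),
multiplication maps $Y^{N-i}\times Y^{N-1-k+i}$ continuously to $Y^{N-k-1}$.
This completes the induction and the proof of Theorem~\ref{general}. \qed

\begin{remark}
The condition on $N$ has a simple meaning. By \eqref{ladder},
\[
J_{tt}+\sigma p''+(\alpha+2)\sigma'p'=2(\alpha+1)p,\qquad
p=c^{\gamma-1}J^{-\gamma}.
\]
With $y=\sin^2(\vartheta/2)$, the operator acting on $p$ on the left is the
zonal Laplacian of a sphere of dimension $m=2\alpha+4$; for $\gamma=2$ this is
$S^6$. Thus $N>\alpha+3$ is the usual condition $N>m/2+1$ for quasilinear
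hyperbolic equations. A similar interpretation of the equation for the
displacement is given in \cite{HLMY}, where the resulting loss of derivatives
is handled by the Nash--Moser theorem.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:main}

From now on $\gamma=2$, $\alpha=1$ and $N=5$, and we write $\rho$ for $\rho_0$.
It remains to check that the data satisfy \eqref{data}, and that \eqref{reg}
controls $E$.

\subsection{Regularity of the initial data}
Condition \eqref{D} gives $\rho'\in X^4$. The next lemma gives $u_0\in X^5$.
Its second assertion is needed only in Section~\ref{sec:nec}.

\begin{lemma}\label{datalem}
Assume \eqref{pv}, $\rho\in H^3(I)$ and $E(0)<\infty$. Then
$\sigma^3u_0^{(5)}\in L^2$. If also $\sigma^{1/2}v_5\in L^2$, then
$\sigma^{5/2}\rho^{(5)}\in L^2$.
\end{lemma}

\begin{proof}
We solve \eqref{rec} for its highest derivative and count powers of $\sigma$.
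By \eqref{rec}, the difference $v_{k+2}^{(j)}-2\rho\,v_k^{(j+2)}$ is a linear
combination of products
\begin{equation}\label{terms}
\rho^{(i)}\prod_{l=1}^rv_{k_l}^{(j_l+1)},\qquad
\sum_l(k_l+1)=k+1,\quad i+\sum_lj_l=j+1,\quad (i,r)\ne(0,1).
\end{equation}
Give $\rho^{(i)}$ the \emph{order} $i$ and the \emph{weight} $\omega=i-1$. Give
$v_k^{(j)}$ the order $j+k$ and the weight $\omega=j+\frac k2-1$. Call such a
function $F$ \emph{good} if $\sigma^{\omega-1}F\in L^2$.

In \eqref{terms}, the orders of the factors add up to $n=j+k+2$, and each is
less than $n$. The weights add up to at most $j+\frac k2$, which is the weight
of $v_{k+2}^{(j)}$. The possible factors of weight less than $1$ are $\rho$,
$\rho'$, $v_0'$ and $v_1'=-2\rho''$. For each of these, both $F$ and
$\sigma^\omega F$ are bounded. We call the other factors \emph{heavy}; they
have order at least $2$.

Let $n\ge4$, and suppose that all heavy factors of order less than $n$ are
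good. We claim that
\begin{equation}\label{step}
v_{k+2}^{(j)}\text{ is good}\ \Longrightarrow\ v_k^{(j+2)}\text{ is good}
\qquad(j+k+2=n).
\end{equation}
It suffices to show that each product \eqref{terms}, multiplied by
$\sigma^{j+k/2-1}$, is in $L^2$. If it has no heavy factor, it is bounded, and
$j+\frac k2\ge1$. Otherwise, estimate one heavy factor in $L^2$. Every other
heavy factor $F$ has order at most $n-2$. So $F'$ is good, and
$\sigma^\omega F$ is bounded by \eqref{hardy}. Adding the weights proves
\eqref{step}.

The hypotheses, with Leibniz' rule for $\rho v_0$, $\rho v_2$ and $\rho v_4$,
show that
\[
\rho'',\ \rho''',\ v_0'',\ v_0''',\ v_1'',\ v_2'\qquad\text{and}\qquad
v_2'',\ v_3',\ v_4'
\]
are good. The first group consists of all heavy factors of order at most $3$.
By \eqref{step} with $n=4$, $v_0^{(4)}$ and $v_1'''$ are good, and hence so is
$\rho^{(4)}=-\frac12v_1'''$. Now all heavy factors of order $4$ are good, and
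we can use \eqref{step} with $n=5$. It leads from $v_4'$ to $v_2'''$ and then
to $v_0^{(5)}$, which is the first assertion. It also leads from $v_5$ to
$v_3''$ and then to $v_1^{(4)}$, which is the second.
\end{proof}

\subsection{The bound for $E$}
Theorem~\ref{general} now gives a unique solution, and its time derivatives at
$t=0$ are the functions $v_k$. By \eqref{reg} and \eqref{L2},
\[
\sigma^{b/2}\partial_x^j\partial_t^kv\in C([0,T];L^2),\qquad
b=\max(0,\,2j+k-4),\quad j+k\le5 .
\]

For $k=2s$, $s=0,1,2$, this shows that $\partial_t^{2s}v$ is continuous in
$H^{2-s}$, and that $\sigma\partial_x^{3-s}\partial_t^{2s}v$ is continuous in
$L^2$. Since $\rho\in H^3$ and $\rho\le C\sigma$, Leibniz' rule shows that
$\rho\,\partial_t^{2s}v$ is continuous in $H^{3-s}$.

For $k=1,3$, it shows that $\sqrt\sigma\,\partial_tv''$ and
$\sqrt\sigma\,\partial_t^3v'$ are continuous in $L^2$, as are $\partial_tv$,
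$\partial_tv'$ and $\partial_t^3v$. Continuity of $\partial_tv$ in $H^{3/2}$
and of $\partial_t^3v$ in $H^{1/2}$ then follows from
\[
\|f\|_{H^{1/2}(I)}\le C([f]_1+[f']_1).
\]
This is a form of the trace theorem. By a partition of unity and symmetry, we
may take $f$ supported in $[0,\frac23]$. Then $f$ is the trace on $z=0$ of
$f(x+z)$, whose squared $H^1$ norm on the quadrant $x,z>0$ is
$\int x(f^2+2|f'|^2)\,dx$.

Thus $E$ is finite and continuous on $[0,T]$. Moreover $E(0)>0$, because
$v_1=-2\rho'\not\equiv0$. After decreasing $T$ we have $E\le2E(0)$ on $[0,T]$.
\qed

\section{Necessity of the condition on the density}\label{sec:nec}

We prove Proposition~\ref{nec}. Let $v$ be a solution with $E$ bounded on
$[0,T]$, and let $q=(\eta')^{-2}$. Then $q$ and $q_t$ are bounded in $H^1$.
Since $E(0)<\infty$, we also have $\rho'\in H^1$ and $\rho\in H^3_{\rm loc}$.

\subsection{The third derivative}
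By \eqref{lag2}, the functions $\rho q'=-v_t-2\rho'q$ and
$\rho q_t'=-v_{tt}-2\rho'q_t$ are in $H^1$. Since $v'=-\frac12q^{-3/2}q_t$ and
$H^1$ is an algebra, $\rho v''\in H^1$. Hence $\rho v'''\in L^2$. Expanding
$(\rho v)'''\in L^2$, we find that $\rho'''v\in L^2$ for almost every $t$.

The function $v_t$ is continuous on $\bar I\times[0,T]$, and
$v_t|_{t=0}=-2\rho'$ is nonzero at both endpoints by \eqref{pv}. So $v$ is
nonzero at both endpoints for small $t>0$. It follows that $\rho\in H^3(I)$.

\subsection{The fifth derivative}
By Lemma~\ref{datalem}, it remains to show that $\sqrt\rho\,v_5\in L^2$. Put
$W=\partial_t^4v$, which is bounded in $X^1$, and $a=2(\eta')^{-3}$. Then
\[
\rho W_t=-(\rho^2\partial_t^4q)',\qquad \partial_t^5q=-aW'+R .
\]
Up to bounded factors, each term of $R$ or $R_t$ is one of
\[
\partial_t^kv'\ \ (k\le4),\qquad v_t'\,\partial_t^kv'\ \ (k\le3),\qquad
(v_{tt}')^2,\qquad (v_t')^3 .
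\]
By \eqref{hardy} with $b=0$, $\sqrt\rho\,v_t'$ and $\sqrt\rho\,v_{tt}'$ are
bounded. Hence $\rho R$ and $\rho R_t$ are bounded in $L^2$.

For $0<h<T/2$ and $0\le t\le T/2$, write $\delta f(t)=(f(t+h)-f(t))/h$. Set
\[
\Phi=\delta\,\partial_t^3v,\qquad U=\Phi_t=\delta W,\qquad
G=\delta\,\partial_t^4q .
\]
Then
\[
\rho U_t=-(\rho^2G)',\qquad G_t=-aU'+S,\qquad S=\delta R-(\delta a)\,W'(t+h).
\]
Uniformly in $h$ and $t$, the function $\Phi$ is bounded in $X^1$, and $\rho G$
and $\rho S$ are bounded in $L^2$.

Since $X^1\subset L^2$, cutting off near $\partial I$ shows that
$C_c^\infty(I)$ is dense in $X^1$. So for fixed $h$ we have
$U\in L^2_tX^1$ and $U_t\in L^2_t(X^1)^*$, with pivot space $L^2(\rho\,dx)$.
Such a function is continuous in $L^2(\rho\,dx)$ and satisfies
$\frac d{dt}\int\rho U^2=2\langle U_t,U\rangle$
\cite[Chapter III, Lemma 1.2]{Te}. Therefore
\begin{align*}
\frac d{dt}\int_I\big(\rho U^2+\rho^2a^{-1}G^2\big)
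&=\int_I\rho^2\big(2a^{-1}GS+(a^{-1})_tG^2\big)=O(1),\\
\frac12\frac{d^2}{dt^2}\int_I\rho\,\Phi^2
&=\int_I\rho U^2+\int_I\rho^2G\,\Phi'=\int_I\rho\,U(0)^2+O(1),
\end{align*}
uniformly in $h$, where the second line uses the first. But $\int\rho\,\Phi^2$
is bounded. Taking its second difference at $t=0,T/4,T/2$, we see that
$\int\rho\,U(0)^2$ is bounded as $h\to0$. Finally,
\[
\rho\,U(0)=-\Big(\frac{\rho^2}h\int_0^h\partial_t^4q\,dt\Big)'
\longrightarrow-(\rho^2q_4)'=\rho v_5
\]
in the sense of distributions. Hence $\sqrt\rho\,v_5\in L^2$. \qed

\end{document}
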